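\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\rhob}{\overline{\rho}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\lb}{\overline{\lambda}}

\begin{document}

\title{Uniqueness and Monotonicity of Compactly Supported Stationary States of Aggregation Models with Nonlinear Local Repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aggregation equations with degenerate diffusion of exponent $m$ are known to have, for each $L>0$, a stationary state with support of radius $L$, for a suitable diffusion coefficient $\nu$. We ask whether this state is unique and whether $\nu$ increases with $L$. For $m>2$ we prove both properties for general attractive kernels in up to three dimensions. For $1<m<2$, in one dimension, there can be arbitrarily many states with the same support, but uniqueness holds for totally positive kernels. For the Gaussian and Bessel kernels on the line we classify all stationary states in the whole range $1<m<2$: a state of unit mass exists if and only if $\nu$ does not exceed an explicit threshold, and it is unique up to translation.
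\end{abstract}

\section{Introduction}

Continuum models of biological swarms often balance long-range attraction against local repulsion. A standard equation of this kind for the population density $\rho$ is
\begin{equation}\label{eq:pde}
\partial_t\rho+\nabla\cdot\big(\rho\nabla(G*\rho)\big)=\nu\,\nabla\cdot\big(\rho\nabla\rho^{m-1}\big),\qquad x\in\R^n,
\end{equation}
where $G$ is a bounded, integrable, radially decreasing kernel, $\nu>0$ and $m>1$. Its compactly supported equilibria were called \emph{clumps} by Topaz, Bertozzi and Lewis \cite{TBL}. This paper concerns the relation between the size of a clump and the strength of the repulsion.

Burger, Fetecau and Huang \cite{BFH} proved, for $n=1$, that for every $L>0$ there are a coefficient $\nu$ and a clump of unit mass supported on $[-L,L]$. Their computations suggested much more: the pair $(\nu,\rho)$ should be unique, and $\nu(L)$ should increase, to infinity if $m>2$ and to a finite threshold $\nu_\infty$ if $m<2$. For $m=2$ the problem is linear, and the corresponding statements follow from the Krein--Rutman theorem \cite{BDF,Kaib}. Kaib \cite{Kaib} extended the existence theorem to all dimensions. For $m\ne2$, uniqueness and the monotonicity of $\nu(L)$ appear there as unproved hypotheses.

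Other work has concentrated on prescribed $\nu$. Energy minimizers exist for all $\nu$ if $m>2$ \cite{Bed}, and for small $\nu$ if $m<2$ \cite{Kaib}. Carrillo, Hittmeir, Volzone and Yao \cite{CHVY} showed that all stationary states are radially decreasing up to translation. Delgadino, Yan and Yao \cite{DYY} proved uniqueness for prescribed $\nu$ and mass when $m\ge2$ (see \cite{Deng} for quantitative stability), and constructed kernels for which it fails when $m<2$. For $m>2$ this makes $L$ a function of $\nu$, but does not show that this function is injective. For $m<2$ it leaves open what happens for a given kernel such as the Gaussian.

We prove that for $m>2$ and $n\le3$ there is \emph{exactly one} clump of each radius, for every attractive kernel. The function $\nu(L)$ is strictly increasing (for $n=2,3$ this part needs a smoothness assumption), and we find its exact asymptotics (Theorem \ref{thm:large}). The restriction on $m$ is sharp: for every $m\in(1,2)$ and every $N$ there is a smooth log-concave kernel on $\R$ with $N$ clumps of the same radius (Theorem \ref{thm:many}). Uniqueness is restored if the kernel is totally positive (Theorem \ref{thm:small}). Finally, for the two main examples of \cite{BFH}, the Gaussian and the Bessel potential, we establish the conjectured diagram for all $m\in(1,2)$, including the value of $\nu_\infty$ and uniqueness for prescribed $\nu$ (Theorem \ref{thm:threshold}).

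For $m>2$ the proofs compare the homogeneities of pressure and attraction. For $m<2$ we combine the composition formula of total positivity \cite{Karlin} with a sliding argument in the spirit of \cite{BN}. Total positivity has been applied to other nonlocal equations, for instance in \cite{Albert,AL,XZZ}. The monotonicity of $\nu$ then comes from testing the linearized equation with the Hilbert transform of $\rho'$.

Section \ref{sec:basic} fixes the setting. Section \ref{sec:unique} treats clumps of prescribed radius, first for $m>2$ and then for $m<2$. Section \ref{sec:nu} is devoted to the function $\nu(L)$ for $m<2$.

\section{Setting and Basic Properties}\label{sec:basic}

\subsection{The Interaction Kernel}

\textbf{Assumptions on the kernel.} We always assume that
\begin{enumerate}
\item $G(x)=g(|x|)$ and $G\in L^1(\R^n)$,
\item $g\in C([0,\infty))\cap C^1((0,\infty))$ and $g'(r)<0$ for all $r>0$.
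\end{enumerate}
This includes the kernels of \cite{BFH,Kaib}. Such a $G$ is positive and uniformly continuous, $\nabla G\in L^1$, and $\int|x||\nabla G|\,dx=n\|G\|_{L^1}$.

Let $\bar y$ denote the reflection of $y$ in the plane $y_1=0$. On functions that are odd in $x_1$, convolution with $G$ acts as the symmetric operator
\[
\HH[u](x)=\int_{y_1>0}H(x,y)u(y)\,dy,\qquad H(x,y)=G(x-y)-G(x-\bar y)>0\quad(x_1,y_1>0).
\]

\subsection{Basic Properties of Stationary Solutions}\label{sec:stat}

We identify radial functions with their profiles and write $p=1/(m-1)$. For $0<L\le\infty$ let $\D_L$ be the set of bounded, radially nonincreasing probability densities that vanish outside the ball $B_L$. To $\rho\in\D_\infty$ and $L$ we associate
\[
U=G*\rho\in C^1,\qquad w=-U',\qquad v=U-U(L),
\]
with $U(\infty)=0$. For $r>0$,
\begin{equation}\label{eq:wpos}
w(r)=\int_{z_1>0}|\partial_1G(z)|\,\big(\rho(re_1-z)-\rho(re_1-\bar z)\big)\,dz>0 .
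\end{equation}
Indeed, the integrand is nonnegative, and an integrable density cannot be symmetric about both $x_1=0$ and $x_1=r$.

A \emph{clump of radius} $L<\infty$ is a density $\rho\in\D_L$ that satisfies, for some $\nu>0$,
\begin{equation}\label{eq:ss}
\nu\rho^{m-1}=v_+ .
\end{equation}
By \eqref{eq:wpos} its support is exactly $\overline{B}_L$. These are the solutions of \cite{BFH}, normalized to unit mass. Equivalently, $\rho$ is a fixed point of
\[
T_L\rho=\frac{v_+^p}{\int v_+^p\,dx},
\]
and $\nu=(\int v_+^p\,dx)^{m-1}$. Evaluating \eqref{eq:ss} at the origin gives
\begin{equation}\label{eq:nusmall}
\nu\le G(0)\,|B_L|^{m-1}.
\end{equation}

By a \emph{stationary state} of \eqref{eq:pde} we mean a bounded probability density with $\rho^m\in H^1_{loc}$ and $\nu\frac{m-1}{m}\nabla\rho^m=\rho\nabla G*\rho$. If $g'$ is bounded, every stationary state is continuous and, after a translation, radially nonincreasing \cite[Theorem 2.2 and Lemma 2.3]{CHVY}. In that case the stationary states are exactly the translates of the solutions of \eqref{eq:ss} with $L\le\infty$.

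\begin{lem}\label{lem:compact}
Let $0<a\le b<\infty$. The map $(L,\rho)\mapsto T_L\rho$ is continuous from $\{a\le L\le b,\ \rho\in\D_L\}\subset\R\times L^1$ to $C(\overline B_b)$, and its range is relatively compact.
\end{lem}

\begin{proof}
The functions $v$ are bounded by $G(0)$, have the modulus of continuity of $G$, and depend continuously on $(L,\rho)$. It remains to bound $\int v_+^p$ from below, and for this it suffices to bound $v(0)$ from below. Now $v(0)$ is linear in $\rho$, and $\rho$ is an average of uniform densities on balls $B_{\theta L}$, $0<\theta\le1$. For these densities $v(0)$ is a positive continuous function of $(\theta,L)$. It extends continuously to $\theta=0$ with the value $g(0)-g(L)>0$.
\end{proof}

By Schauder's theorem, every nonempty closed convex subset of $\D_L\cap C(\overline B_L)$ that is invariant under $T_L$ contains a clump. In particular we recover the existence results of \cite{BFH,Kaib}. If the clump is unique for every $L$, we denote it by $\rho_L$ and its coefficient by $\nu(L)$. By the lemma, both then depend continuously on $L$.

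\section{Stationary States with Prescribed Support}\label{sec:unique}

\subsection{Case $m>2$}

Put $f(s)=s^{m-1}$. For a clump $\rho$, the \emph{rescaled profile} $\sigma=\nu^{1/(m-2)}\rho$ satisfies
\begin{equation}\label{eq:sigma}
f(\sigma)=\big(G*\sigma-G*\sigma(L)\big)_+,\qquad\int\sigma\,dx=\nu^{1/(m-2)},
\end{equation}
and therefore
\begin{equation}\label{eq:pressure}
\tfrac{m-1}{m}\nabla\sigma^m=\sigma\,\nabla G*\sigma .
\end{equation}
If two rescaled profiles have the same radius, then \eqref{eq:wpos} gives
\begin{equation}\label{eq:edge}
\lim_{r\uparrow L}\Big(\frac{\sigma_1(r)}{\sigma_2(r)}\Big)^{m-1}=\frac{(G*\sigma_1)'(L)}{(G*\sigma_2)'(L)}\in(0,\infty).
\end{equation}

In one dimension the profiles are ordered. This follows from a balance of forces, which was used for power-law kernels in \cite{CCH}, and the classical scaling argument for sublinear monotone maps.

\begin{lem}\label{lem:1d}
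Let $n=1$. If $\sigma_1,\sigma_2$ are rescaled profiles of radii $L_1\le L_2$, then $\sigma_1\le\sigma_2$.
\end{lem}

\begin{proof}
Integrate \eqref{eq:pressure} over $(s,\infty)$. Since $G'$ is odd, the interactions within this half-line cancel, and
\[
\frac{m-1}{m}\,\sigma_i(s)^m=\iint_{y<s<x}|G'(x-y)|\,\sigma_i(x)\sigma_i(y)\,dx\,dy .
\]
Let $\alpha$ be the least number with $\sigma_1\le\alpha\sigma_2$. It is finite, by continuity if $L_1<L_2$ and by \eqref{eq:edge} if $L_1=L_2$. The identity gives $\sigma_1^m\le\alpha^2\sigma_2^m$. Hence $\alpha^m\le\alpha^2$, and $\alpha\le1$.
\end{proof}

In dimensions two and three we replace this identity by an inequality on annuli.

\begin{lem}\label{lem:annulus}
Let $n\in\{2,3\}$ and $0\le r_0<L$. Let $\eta\ge0$ be continuous, radial, not identically zero, and supported in $r_0\le|x|\le L$. Then $\Psi=G*\eta$ satisfies
\[
\int_{\R^n}\eta\,\Big[\Psi'+\frac{n-1}{2|x|}\big(\Psi-\Psi(r_0)\big)\Big]dx<0 .
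\]
\end{lem}

\begin{proof}
The mean of $G(x-y)$ over $|x|=r$, $|y|=s$ is
\[
\Gamma(r,s)=c_n\int_0^1g\big(\sqrt{(r-s)^2+4rst}\,\big)\,\big(t(1-t)\big)^{\frac{n-3}{2}}dt,
\]
where $c_n$ normalizes the weight. After symmetrization, the integral in the lemma equals $\frac12\iint K(|x|,|y|)\eta(x)\eta(y)\,dx\,dy$, where
\[
K(r,s)=(\partial_r+\partial_s)\Gamma(r,s)+\frac{n-1}{2}\Big[\frac{\Gamma(r,s)-\Gamma(r_0,s)}{r}+\frac{\Gamma(r,s)-\Gamma(r,r_0)}{s}\Big].
\]
Fix distinct $r,s>r_0$, and set $h(t)=g(\sqrt{(r-s)^2+4rst})-g(r+s)$. Then $h\in C^1[0,1]$, $h\ge0$ and $h(1)=0$. Both $\Gamma(r_0,s)$ and $\Gamma(r,r_0)$ are larger than $g(r+s)$. Moreover, $\partial_r+\partial_s$ acts on $(r-s)^2+4rst$ in the same way as $(\frac1r+\frac1s)\,t\partial_t$. Hence
\[
K(r,s)<c_n\Big(\frac1r+\frac1s\Big)\int_0^1\big(t^{\frac{n-1}{2}}h\big)'\,(1-t)^{\frac{n-3}{2}}dt .
\]
The last integral is zero if $n=3$. If $n=2$ it equals $-\frac12\int_0^1t^{1/2}(1-t)^{-3/2}h\,dt\le0$.
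\end{proof}

\begin{lem}\label{lem:23}
Let $n\in\{2,3\}$. Two rescaled profiles with the same radius $L$ coincide.
\end{lem}

\begin{proof}
Suppose that $\sigma_1\ne\sigma_2$. By \eqref{eq:edge}, their ratio extends to a positive continuous function on $[0,L]$. Exchanging the indices if necessary, we have
\[
\alpha:=\max\frac{\sigma_1}{\sigma_2}\ge\max\frac{\sigma_2}{\sigma_1},\qquad\alpha>1.
\]
Let the first maximum be attained at $r_0$. Put $a=\sigma_1$, $b=\alpha\sigma_2$ and $\tau=\alpha^{2-m}<1$. Then
\begin{equation}\label{eq:ab}
\alpha^{-2}b\le a\le b,\qquad\tau f(b)-f(a)=G*(b-a)+\mathrm{const}\quad\text{in }B_L .
\end{equation}
Note that the potential of a nonnegative radial function supported in $\overline B_R$ is nonincreasing for $r\ge R$. In particular $(G*(b-a))'(L)\le0$, so the limit in \eqref{eq:edge} is at most $\alpha$. As $\alpha<\alpha^{m-1}$, we must have $r_0<L$.

Let $\eta=(b-a)\mathbf 1_{\{r>r_0\}}$ and $\Psi=G*\eta$. Applying the same observation to $(b-a)\mathbf 1_{\{r<r_0\}}$, we obtain from \eqref{eq:ab}
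\begin{equation}\label{eq:Psi1}
\Psi'\ge\tau f'(b)b'-f'(a)a'\qquad\text{on }(r_0,L).
\end{equation}
Since $a(r_0)=b(r_0)$ and $b$ is strictly decreasing, integration yields
\begin{equation}\label{eq:Psi2}
\Psi-\Psi(r_0)\ge\tau f(b)-f(a)+(1-\tau)f(b(r_0))>f(b)-f(a)\qquad\text{on }(r_0,L).
\end{equation}
In particular $\eta\not\equiv0$. Now consider
\[
P(r)=\int_{a(r)}^{b(r)}\big(f(s)-f(a(r))\big)\,ds,
\]
which vanishes at $r_0$ and at $L$. The convexity of $f$ and \eqref{eq:Psi2} give
\[
P\le\tfrac12\eta\,\big(f(b)-f(a)\big)\le\tfrac12\eta\,\big(\Psi-\Psi(r_0)\big).
\]
For $a\le s\le b$ we have $s(a+b-s)\ge ab\ge(b/\alpha)^2$. The arithmetic-geometric mean inequality therefore gives $f'(s)+f'(a+b-s)\ge2\tau f'(b)$, and so $f(b)-f(a)\ge\tau f'(b)\eta$. Using $b'<0$ and \eqref{eq:Psi1}, we find
\[
P'=\big(f(b)-f(a)\big)b'-\eta f'(a)a'\le\eta\Psi'.
\]
Integrating $(r^{n-1}P)'$ over $(r_0,L)$ now gives
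\[
0\le\int_{r_0}^L\eta\,\Big[\Psi'+\frac{n-1}{2r}\big(\Psi-\Psi(r_0)\big)\Big]r^{n-1}dr,
\]
which contradicts Lemma \ref{lem:annulus}.
\end{proof}

We can now state the main result for this case.

\begin{thm}[Uniqueness and monotonicity for $m>2$]\label{thm:large}
Let $m>2$ and $n\le3$.
\begin{enumerate}
\item For each $L>0$ there is exactly one clump of radius $L$.
\item As $L\to\infty$,
\begin{equation}\label{eq:asym}
\nu(L)=\Big(\frac{m}{2(m-1)}\|G\|_{L^1}+o(1)\Big)|B_L|^{m-2}.
\end{equation}
\item If $n=1$, or if $g\in C^\infty((0,\infty))$ and $g'$ is bounded, then $L\mapsto\nu(L)$ is an increasing homeomorphism of $(0,\infty)$.
\end{enumerate}
\end{thm}

\begin{proof}
Part 1 follows from Lemmas \ref{lem:compact}, \ref{lem:1d} and \ref{lem:23}.

For part 2 let $\gamma=\|G\|_{L^1}$, and let $\sigma_L$ be the rescaled profile of radius $L$. By \eqref{eq:sigma}, $\sigma_L(0)^{m-2}\le\gamma$. By Helly's theorem, every sequence $L\to\infty$ has a subsequence along which $\sigma_L(Lx)\to s(x)$ almost everywhere and $G*\sigma_L(L)\to C$. Since $L^nG(Lx)/\gamma$ is an approximate identity,
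\[
f(s)-\gamma s=-C\qquad\text{a.e.\ in }B_1.
\]
In the half ball $B_L\cap\{x_1>0\}$ the function $u=-\partial_1\sigma_L$ is positive and satisfies $f'(\sigma_L)u=\HH[u]$. For a test function $\chi$ supported there, the inequality
\[
2\chi(x)\chi(y)\le\chi(x)^2\frac{u(y)}{u(x)}+\chi(y)^2\frac{u(x)}{u(y)}
\]
gives $\int\chi\HH[\chi]\le\int f'(\sigma_L)\chi^2$. Taking $\chi(x)=\chi_0(x/L)$ and passing to the limit, we obtain $f'(s)\ge\gamma$ a.e.\ in $B_1$. On this range $f(s)-\gamma s$ is strictly increasing, so $s$ is a positive constant in $B_1$. Multiplying \eqref{eq:pressure} by $x$ and integrating gives
\[
n\,\frac{m-1}{m}\int\sigma_L^m\,dx=\frac12\iint|x-y|\,|\nabla G(x-y)|\,\sigma_L(x)\sigma_L(y)\,dx\,dy .
\]
After division by $n|B_L|$, this becomes $\frac{m-1}{m}s^m=\frac\gamma2s^2$ in the limit. Thus $s$ does not depend on the subsequence, and \eqref{eq:asym} follows from $\nu(L)^{1/(m-2)}/|B_L|\to s$.

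In part 3 the function $\nu$ is injective. For $n=1$ this follows from Lemma \ref{lem:1d} and \eqref{eq:sigma}. Otherwise it follows from \cite[Theorem 1.1]{DYY}, by which, for such kernels and $m\ge2$, equation \eqref{eq:pde} has at most one stationary state up to translation. Since $\nu$ is continuous, \eqref{eq:nusmall} and \eqref{eq:asym} complete the proof.
\end{proof}

\begin{rem}
Formula \eqref{eq:asym} proves the scaling law derived formally in \cite{BFH}; see also \cite{TBL} for $m=3$. The factor $m/(2(m-1))$ is absent from the calculation in \cite{BFH}, which neglects the constant $C$.
\end{rem}

\subsection{Case $1<m<2$}

From now on $n=1$ and $1<m<2$, so that $p>1$. We first show that uniqueness requires an additional hypothesis, and that log-concavity is not enough.

\begin{thm}[Non-uniqueness for $1<m<2$]\label{thm:many}
For every $m\in(1,2)$ and every $N$ there is a smooth log-concave kernel, satisfying the assumptions of Section \ref{sec:basic}, that has at least $N$ distinct clumps of radius $1$.
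\end{thm}

\begin{proof}
Fix $q\in(1,p)$ and a smooth convex function $\Theta$ that vanishes exactly on $(-\infty,0]$ and satisfies $\Theta'\le1$. Put $\delta=4^{-p}/2$ and $c_0=\int_0^1(1-x^2)^pdx<1$. Define
\[
S_0=N+2,\qquad S_j=S_{j-1}+\ell_j^{-q},\qquad K_j=S_j^p/c_0,
\]
where $\ell_1,\dots,\ell_N\in(0,\frac12)$ are chosen successively so small that
\begin{equation}\label{eq:ell}
K_{j-1}\ell_j^{p-q}<\delta,\qquad\delta\,\ell_j^{1-q}\int_0^{1/2}\Theta\,dt\ge S_{j-1}.
\end{equation}
For $|x|\le2$ let
\[
G(x)=c-x^2-\sum_{i=1}^N\ell_i^{-q}\,\Theta\Big(1-\frac{2-|x|}{\ell_i}\Big),
\]
with $c$ so large that $G(2)>0$. This function is concave. Extend $-\log G$ to a smooth even convex function on $\R$.

For $\rho\in\D_1$ and $0\le x\le1$ we have $v=1-x^2+\sum_iv_i$, where
\[
v_i(x)=\ell_i^{1-q}\int_0^1\Big[\Theta(1-t)-\Theta\Big(1-t-\frac{1-x}{\ell_i}\Big)\Big]\rho(1-\ell_it)\,dt .
\]
Each $v_i$ is concave, constant on $[0,1-\ell_i]$, and zero at $1$. Consequently
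\begin{equation}\label{eq:vi}
v_i(1-\ell_i/2)\ge\tfrac12v_i(0),\qquad0\le v_i(x)\le\ell_i^{-q}\rho(1-\ell_i)(1-x),
\end{equation}
where the second bound uses $\Theta'\le1$. Also $\rho(1-\ell_i)\le\rho(\frac12)\le1$. Consider the closed convex sets
\[
\mathcal K_j=\big\{\rho\in\D_1\cap C([-1,1])\ \big|\ \rho(x)\le K_j(1-|x|)^p,\ \ \rho(1-\ell_j/2)\ge\delta\big\},\qquad1\le j\le N.
\]
The set $\mathcal K_j$ contains the normalization of $\min\{1,(1-|x|)/\ell_j\}^p$, whose integral lies between $1$ and $2$. The sets are disjoint, since $\rho\in\mathcal K_i$ with $i<j$ satisfies $\rho(1-\ell_j/2)\le K_{j-1}\ell_j^p<\delta$.

It remains to show that $T_1$ maps $\mathcal K_j$ into itself. Let $\rho\in\mathcal K_j$. By \eqref{eq:ell} and \eqref{eq:vi}, $v_i\le\ell_i^{-q}(1-x)$ for $i\le j$ and $v_i\le1-x$ for $i>j$. Thus $v\le S_j(1-x)$. As $\int v_+^p\ge c_0$, this gives $T_1\rho\le K_j(1-x)^p$. Moreover $v-v_j\le S_{j-1}\le v_j(0)$, by the second condition in \eqref{eq:ell}. Hence $v(1-\ell_j/2)\ge\frac12v_j(0)\ge\frac14v(0)$. As $\int v_+^p\le2v(0)^p$, this gives $T_1\rho(1-\ell_j/2)\ge\delta$.
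\end{proof}

We call $G$ \emph{totally positive} if $H(x,y)=G(x-y)-G(x+y)$ is totally positive of order two, that is,
\begin{equation}\label{eq:TP}
H(x,y)H(x',y')\ge H(x,y')H(x',y)\qquad\text{for }0<x<x',\ 0<y<y'.
\end{equation}
The Gaussian $e^{-x^2/2}/\sqrt{2\pi}$ and the Bessel potential $e^{-|x|}/2$ have this property. For them $H$ equals
\[
\sqrt{2/\pi}\;e^{-(x^2+y^2)/2}\sinh(xy)\qquad\text{and}\qquad e^{-\max(x,y)}\sinh\min(x,y),
\]
respectively, and in both cases $H(x,y')/H(x,y)$ is nondecreasing in $x$.

For any integral operator $K$ we have the composition formula \cite{Karlin}
\[
\begin{vmatrix}Ka(x)&Kb(x)\\Ka(x')&Kb(x')\end{vmatrix}
=\iint_{y<y'}\begin{vmatrix}K(x,y)&K(x,y')\\K(x',y)&K(x',y')\end{vmatrix}
\begin{vmatrix}a(y)&b(y)\\a(y')&b(y')\end{vmatrix}dy\,dy'.
\]
It shows that totally positive kernels are closed under convolution. It also gives the following \emph{ratio rule}: if $K\ge0$ satisfies the inequality in \eqref{eq:TP}, if $a,b\ge0$, and if $a/b\in[0,\infty]$ is nonincreasing on $\{a+b>0\}$, then $Ka/Kb$ is nonincreasing. We apply this rule to $H$, to $\mathbf 1_{\{x<y\}}$, and to $G(x-y)$ on the whole line. The last kernel qualifies because it is the limit of $H(x+s,y+s)$ as $s\to\infty$. In particular, taking $a=\rho(\cdot+t)$ and $b=\rho$, we see that $G*\rho$ is log-concave whenever $\rho$ is.

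For $\rho\in\D_\infty$ we have $w=\HH[u]$, where $u=-\rho'$ is understood as a measure if necessary. Write
\[
\rho_1\preceq\rho_2\qquad\text{if }w_1/w_2\text{ is nonincreasing on }(0,\infty).
\]
This relation is transitive and is preserved by uniform convergence of the densities.

\begin{lem}\label{lem:order}
Let $G$ be totally positive.
\begin{enumerate}
\item If $\rho_1\preceq\rho_2$ and $L_1\le L_2\le\infty$, then $T_{L_1}\rho_1/T_{L_2}\rho_2$ is nonincreasing on $[0,L_2)$, and $T_{L_1}\rho_1\preceq T_{L_2}\rho_2$.
\item If $L<\infty$ and $T_L\rho^0\preceq\rho^0$, then the iterates $\rho^k=T_L^k\rho^0$ converge uniformly to a clump $\rhob\preceq\rho^0$ of radius $L$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $(v_i)_+(x)=\int_x^\infty w_i\mathbf 1_{(0,L_i)}$, the ratio rule shows that $(v_1)_+/v_2$ is nonincreasing on $[0,L_2)$. The ratio of the derivatives of $T_{L_1}\rho_1$ and $T_{L_2}\rho_2$ is a positive multiple of $((v_1)_+/v_2)^{p-1}w_1/w_2$. It is nonincreasing because $p>1$. Applying $\HH$ proves part 1.

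In part 2 it follows that $\rho^{k+1}\preceq\rho^k$, and that $\rho^{k+1}/\rho^k$ is nonincreasing for $k\ge1$. Thus $\rho^k/\rho^k(0)$ decreases pointwise with $k$. By Lemma \ref{lem:compact} and the mass constraint, the whole sequence converges uniformly to a fixed point of $T_L$.
\end{proof}

\begin{thm}[Uniqueness for $1<m<2$]\label{thm:small}
Let $G$ be totally positive and $1<m<2$. For each $L>0$ there is exactly one clump $\rho_L$ of radius $L$. It is log-concave, and it is the uniform limit of the iterates under $T_L$ of the uniform density on $[-L,L]$. If $L'<L$, then $\rho_{L'}\preceq\rho_L$ and $\rho_{L'}/\rho_L$ is nonincreasing on $[0,L)$.
\end{thm}

\begin{proof}
For the uniform density $\rho^0$ we have $w=H(\cdot,L)/(2L)$. By \eqref{eq:TP}, $\rho\preceq\rho^0$ for all $\rho\in\D_L$. By Lemma \ref{lem:order}, the iterates of $\rho^0$ converge to a clump $\rhob$. Moreover, every clump $\rho$ of radius at most $L$ satisfies $\rho\preceq\rhob$, and $\rho/\rhob$ is nonincreasing on $[0,L)$. The map $T_L$ preserves log-concavity, because $\log(U-U(L))$ is an increasing concave function of $\log U$. Hence $\rhob$ and $\Ub=G*\rhob$ are log-concave.

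It remains to show that any clump $\rho$ of radius $L$ equals $\rhob$. On $(-L,L)$ define the odd function
\begin{equation}\label{eq:lambda}
\lambda=-\frac{\rho'}{\rho}=p\,\frac{-U'/U}{1-U(L)/U},
\end{equation}
and define $\lb$ likewise. On $[0,L)$ we have $\lambda\ge\lb$, and $\lb$ increases continuously and strictly from $0$ to $\infty$. Thus $\lb(x+t(x))=\lambda(x)$ defines a continuous function with $0\le t(x)<L-x$ and $t(0)=0$. If it vanishes identically, then $\rho=\rhob$. Otherwise it attains a maximum $t>0$ at some $x_1\in(0,L)$.

In the latter case $\lb(x+t)\ge\lambda(x)$ on $(-L,L-t)$. For $x\ge0$ this holds by the choice of $t$, and for $x<0$ it holds because $\lambda(x)\le\lb(x)$. Therefore $\rhob(\cdot+t)/\rho$ is nonincreasing on $(-L-t,L)$. By the ratio rule $\Ub(\cdot+t)/U$ is nonincreasing on $\R$, so
\[
-\frac{\Ub'(x_1+t)}{\Ub(x_1+t)}\ge-\frac{U'(x_1)}{U(x_1)}>0 .
\]
On the other hand, $\rho\preceq\rhob$ implies that $U/\Ub$ is nonincreasing on $[0,\infty)$. Hence
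\[
1>\frac{\Ub(L)}{\Ub(x_1+t)}>\frac{\Ub(L)}{\Ub(x_1)}\ge\frac{U(L)}{U(x_1)} .
\]
Inserting these inequalities into \eqref{eq:lambda} gives $\lb(x_1+t)>\lambda(x_1)$, a contradiction.
\end{proof}

\section{Dependence of the Diffusion Coefficient on the Support}\label{sec:nu}

We continue to assume $n=1$ and $1<m<2$.

\subsection{A Criterion for Monotonicity}

\begin{lem}\label{lem:criterion}
Let $G$ be totally positive. Suppose that for every clump the function $w(x)/(x\rho(x))$ is nondecreasing on $(0,L)$. Then $\nu(L)$ is strictly increasing.
\end{lem}

\begin{proof}
By continuity and \eqref{eq:nusmall}, it suffices to show that $\nu$ is injective. If it is not, it has a local extremum at some $L>0$. There are then $L_k<L_k'$, both tending to $L$, with $\nu(L_k)=\nu(L_k')$. Let $\rho,U,v,w$ and $u=-\rho'$ refer to the clump of radius $L$, and put
\[
V=p\,\nu(L)^{-p}v_+^{p-1},\qquad\text{so that}\qquad u=Vw,\quad Vv=p\rho .
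\]

\emph{Step 1: the linearized equation.} With $d_k=\|\rho_{L_k}-\rho_{L_k'}\|_{L^1}$, set
\[
\phi_k=\frac{\rho_{L_k}-\rho_{L_k'}}{d_k},\qquad\psi_k=\frac{v_{L_k}-v_{L_k'}}{d_k}=G*\phi_k-c_k,
\]
where $c_k$ is a constant. By Theorem \ref{thm:small} there is $z_k\in(0,L_k)$ such that $\phi_k\ge0$ on $[0,z_k]$ and $\phi_k\le0$ on $[z_k,\infty)$. Then $\psi_k(z_k)=0$, so $|c_k|\le G(0)$. The functions $\psi_k$ are bounded and equicontinuous. Along a subsequence, $z_k\to z$, $c_k\to c$, and $\psi_k\to\psi$ locally uniformly.

The two clumps have the same coefficient, and $t\mapsto t_+^p$ is $C^1$. Hence $\phi_k=V_k\psi_k$ with $V_k\to V$ uniformly. As the supports are bounded, $\phi_k$ converges uniformly to an even function $\phi$, and
\begin{equation}\label{eq:lin}
\phi=V\psi,\qquad\psi=G*\phi-c,\qquad\int\phi\,dx=0,\qquad\int|\phi|\,dx=1 .
\end{equation}
Since $\phi\ge0$ on $[0,z]$ and $\phi\le0$ on $[z,L]$, we have $0<z<L$ and
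\begin{equation}\label{eq:sign}
\int_0^L\phi B\,dx=\int_0^L\phi\,\big(B-B(z)\big)\,dx<0
\end{equation}
for every strictly increasing $B$ on $(0,L)$ such that $\phi B$ is integrable.

\emph{Step 2: the sign of $\psi$ outside the support.} By \eqref{eq:lin},
\[
\frac1p\int\phi v\,dx=\int\psi\rho\,dx=\int\phi U\,dx-c=\int\phi v\,dx-c .
\]
So $c>0$, by \eqref{eq:sign} with $B=-v$. Since $\rho_{L_k}\preceq\rho_{L_k'}$, the derivative $\psi_k'=(w_{L_k'}-w_{L_k})/d_k$ can change sign on $(0,\infty)$ only from negative to positive. For large $k$ we have $\psi_k(z_k)=0$ and $\psi_k(\infty)=-c_k<0$, and hence $\psi_k\le0$ on $[z_k,\infty)$. Therefore
\begin{equation}\label{eq:outside}
\psi\le0\qquad\text{on }[L,\infty).
\end{equation}

\emph{Step 3: the Hilbert transform.} For an odd function $h\in L^2(\R)$ let
\[
\widetilde h(x)=\mathrm{p.v.}\int_0^\infty\frac{y\,h(y)}{x^2-y^2}\,dy,
\]
which is $\pi/2$ times its Hilbert transform. The function $u$ is odd, continuous and compactly supported, and $w=G*u$. Thus $\widetilde w=G*\widetilde u$. Furthermore $\widetilde u\in L^2$ is $O(x^{-2})$ at infinity, so it is integrable. Its integral is zero, since its Fourier transform is a multiple of $\operatorname{sgn}(\xi)\widehat u(\xi)$ and $\widehat u(0)=0$. It follows from \eqref{eq:lin} that $\int\psi\widetilde u=\int\phi\widetilde w$. With $A=1/V$ on $[0,L)$, this reads
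\begin{equation}\label{eq:hilbert}
\int_0^L\phi\,\big(A\widetilde u-\widetilde w\big)\,dx+\int_L^\infty\psi\,\widetilde u\,dx=0 .
\end{equation}
The second integral is nonpositive by \eqref{eq:outside}, because $\widetilde u>0$ on $(L,\infty)$. Since $w=Au$ on $(0,L)$, for almost every $x\in(0,L)$ we have
\[
A(x)\widetilde u(x)-\widetilde w(x)=\int_0^L\frac{A(x)-A(y)}{x^2-y^2}\,y\,u(y)\,dy+\int_L^\infty\frac{y\,w(y)}{y^2-x^2}\,dy .
\]
Now $A=\nu(m-1)\rho^{m-2}$, so $A'=(2-m)w/\rho$. The hypothesis therefore says that $A$ is a convex function of $x^2$. This makes the first term on the right nondecreasing in $x$, while the second term is strictly increasing. By \eqref{eq:sign} the first integral in \eqref{eq:hilbert} is negative, a contradiction.
\end{proof}

\subsection{The Gaussian and the Bessel Potential}

For these two kernels, explicit solutions of \eqref{eq:ss} with $L=\infty$ were found in \cite{BFH}. For $G(x)=e^{-x^2/2}/\sqrt{2\pi}$, the solution $\rho_\infty$ is the centred Gaussian density of variance $(m-1)/(2-m)$, with
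\begin{equation}\label{eq:nuG}
\nu_\infty=(2\pi)^{\frac m2-1}(m-1)^{\frac{m-1}{2}}(2-m)^{\frac{2-m}{2}} .
\end{equation}
For $G(x)=e^{-|x|}/2$ it is
\[
\rho_\infty(x)=\Big[\frac{m\nu_\infty}{2(m-1)}\operatorname{sech}^2\frac{(2-m)x}{2(m-1)}\Big]^{\frac1{2-m}},
\]
and the mass constraint gives, in terms of the Beta function,
\begin{equation}\label{eq:nuB}
\nu_\infty=\frac{2(m-1)}{m}\Big[\frac{2(m-1)}{2-m}\,\mathrm B\Big(\frac12,\frac1{2-m}\Big)\Big]^{m-2}.
\end{equation}

\begin{lem}\label{lem:examples}
Both kernels satisfy the hypothesis of Lemma \ref{lem:criterion}. For both, $(\nu_\infty,\rho_\infty)$ is the only solution of \eqref{eq:ss} with $L=\infty$ and $\rho\in\D_\infty$.
\end{lem}

\begin{proof}
\emph{Gaussian kernel.} Since $G'=-xG$, every $\rho\in\D_\infty$ satisfies $G*(x\rho)=xU-w$. Equivalently,
\begin{equation}\label{eq:Y}
Y:=\frac{xU}{w}=1+\frac{\HH[x\rho]}{\HH[u]}\qquad\text{on }(0,\infty).
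\end{equation}
For the uniform density on $[-L,L]$ the function $Y$ is nonincreasing, by \eqref{eq:TP}. This property is preserved by $T_L$. Indeed, if it holds for $\rho$, then
\[
\frac{x\,T_L\rho}{-(T_L\rho)'}=\frac Yp\Big(1-\frac{U(L)}{U}\Big)
\]
is nonincreasing on $(0,L)$, and we apply the ratio rule to \eqref{eq:Y} written for $T_L\rho$. By Theorem \ref{thm:small}, $Y$ is nonincreasing for every clump. Hence so is
\[
\frac{x\rho}{w}=\nu^{-p}\,Y\,v^{p-1}\Big(1-\frac{U(L)}{U}\Big).
\]

If $\rho$ solves \eqref{eq:ss} with $L=\infty$, then $x\rho=Yu/p$, and \eqref{eq:Y} becomes $Yw=w+\HH[Yu]/p$. This gives $\inf Y\ge1+(\inf Y)/p$, that is, $Y\ge p/(p-1)$. Multiplying the same equation by $u$ and using the symmetry of $H$, we get
\[
\Big(1-\frac1p\Big)\int_0^\infty Yuw\,dx=\int_0^\infty uw\,dx .
\]
The integrals are finite because $Yw\le G(0)x$ and $\int_0^\infty xu\,dx=\frac12$. Thus $Y\equiv p/(p-1)$, and $\rho$ is the Gaussian density of variance $1/(p-1)=(m-1)/(2-m)$.

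\emph{Bessel potential.} Here $U''=U-\rho$. A solution of \eqref{eq:ss} therefore has the first integral
\begin{equation}\label{eq:first}
w^2=U^2-\frac{2}{p+1}\,v\rho,
\end{equation}
where the constant is fixed by the decay at infinity. On $[0,L)$ it follows that
\[
\Big(\frac w\rho\Big)'=\frac{\rho-U}{\rho}+\frac{p\,w^2}{v\rho}=\frac{1-p}{1+p}+\frac U\rho\Big(\frac{pU}{v}-1\Big).
\]
The right-hand side is nondecreasing, since $U/v\ge1$ and $v/\rho$ are nondecreasing. So $w/\rho$ is convex and vanishes at $0$, and $w/(x\rho)$ is nondecreasing.

If $L=\infty$, then \eqref{eq:first} at $x=0$ determines $U(0)$ in terms of $\nu$. The initial value problem for $U''=U-(U/\nu)^p$ with $U'(0)=0$ then has the stated profile as its only solution, with $\nu$ in place of $\nu_\infty$. The mass constraint forces $\nu=\nu_\infty$.
\end{proof}

\begin{thm}[Classification of equilibria for $1<m<2$]\label{thm:threshold}
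Let $n=1$ and $1<m<2$. Let $G$ be the Gaussian or the Bessel potential, with $\nu_\infty$ given by \eqref{eq:nuG} or \eqref{eq:nuB}. Then $L\mapsto\nu(L)$ is an increasing homeomorphism from $(0,\infty)$ onto $(0,\nu_\infty)$, and $\rho_L\to\rho_\infty$ in $L^1$ as $L\to\infty$.

Consequently, \eqref{eq:pde} has a stationary state if and only if $\nu\le\nu_\infty$. This state is unique up to translation, and it has compact support if and only if $\nu<\nu_\infty$.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:criterion} and \ref{lem:examples}, the continuous function $\nu$ is strictly increasing. By \eqref{eq:nusmall} it tends to zero with $L$.

We have $T_L\rho_\infty\preceq T_\infty\rho_\infty=\rho_\infty$. Lemma \ref{lem:order} and Theorem \ref{thm:small} then show that $\rho_L\preceq\rho_\infty$ and that $\rho_L/\rho_\infty$ is nonincreasing on $[0,\infty)$. Thus $\rho_L/\rho_L(0)$ is bounded by $\rho_\infty/\rho_\infty(0)$, and by Theorem \ref{thm:small} it increases with $L$. It follows that $\rho_L$ converges, pointwise and in $L^1$, to some $\rho_*\in\D_\infty$.

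Then $G*\rho_L\to G*\rho_*$ uniformly, and $G*\rho_L(L)\to0$. Equation \eqref{eq:ss} at $x=0$ shows that $\nu(L)$ has a finite positive limit $\nu_*$. In the limit, $(\nu_*,\rho_*)$ solves \eqref{eq:ss} with $L=\infty$, so it equals $(\nu_\infty,\rho_\infty)$ by Lemma \ref{lem:examples}. The last assertions follow from the description of all stationary states in Section \ref{sec:stat}.
\end{proof}

\begin{rem}
Two questions are left open. We do not know whether Theorem \ref{thm:large} holds for $n\ge4$; the only obstacle is the sign of the last integral in the proof of Lemma \ref{lem:annulus}. For $m<2$, we do not know whether every totally positive kernel satisfies the hypothesis of Lemma \ref{lem:criterion}.
\end{rem}

\end{document}
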